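\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\lra}{\longrightarrow}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\At}{\operatorname{At}}
\newcommand{\lct}{\operatorname{lct}}

\begin{document}
\title{Log terminal and log canonical secant varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the secant variety of an adjoint embedding of a smooth variety has log terminal or log canonical singularities. This answers a question of Chou and Song. For general complete intersections, the answer is an explicit inequality between the degrees and the dimension.
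\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq \PP^r$ be a smooth complex projective variety of dimension $n$, and let $\Sigma(X)$ be the closure of the union of its secant lines. Following de Fernex and Hacon \cite{dFH}, we call a normal variety $V$ \emph{log terminal} (resp.\ \emph{log canonical}) if the pair $(V,\Delta)$ is klt (resp.\ lc) for some effective $\QQ$-divisor $\Delta$. Denote by $\Phi$ the blow up of $X\times X$ along the diagonal. The first projection
\[
q:\Phi\lra X
\]
is the family of the blow ups $X_x:=\operatorname{Bl}_xX$. We say that $\Phi$ is \emph{of Fano type} over an open set $U\subseteq X$ if there is a klt pair $(q^{-1}(U),\Gamma)$ with $-(K_\Phi+\Gamma)$ ample over $U$. We say that it is \emph{of Calabi--Yau type} over $U$ if there is an lc pair $(q^{-1}(U),\Gamma)$ with $K_\Phi+\Gamma\sim_{\QQ,U}0$. Our main result is that these two conditions govern the singularities of $\Sigma(X)$.

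\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of dimension $n\geq 2$, embedded by $L:=\omega_X\otimes A^m\otimes B$, where $A$ is very ample, $B$ is nef and $m\geq 2n+2$. Then:
\begin{enumerate}
\item $\Sigma(X)$ is log terminal if and only if $\Phi$ is of Fano type over $X$;
\item $\Sigma(X)$ is log canonical if and only if $\Phi$ is of Calabi--Yau type over $X$.
\end{enumerate}
Both equivalences also hold locally around any point $x\in X$. In particular, the answer does not depend on $L$.
\end{theorem}

In this range $\Sigma(X)$ is normal by Ullery \cite{Ull}. Chou and Song \cite{CS} proved that it is Du Bois, and that it has rational singularities exactly when $H^i(X,\cO_X)=0$ for all $i>0$. They then asked when it is log terminal or log canonical \cite[Question 1.6]{CS}. For curves, Ein, Niu and Park \cite{ENP} showed that this happens exactly in genus $0$ and in genus at most $1$, respectively. In higher dimension much is now known about Hodge theoretic classes of singularities \cite{ORS,CDOR}, but the question of Chou and Song is listed as open in \cite[Section 7]{CLPS}.

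Theorem \ref{main} shows that the answer is of a different nature from these cohomological criteria. For instance, the secant variety of a Fano complete intersection always has rational singularities, while we have the following.

\begin{theorem}\label{main-ci}
Let $X$ be a general complete intersection of dimension $n\geq 2$ and degrees $d_1,\dots,d_c\geq 2$, re-embedded as in Theorem \ref{main}. Remove the two largest entries from the list
\[
2,\dots,d_1,\quad 2,\dots,d_2,\quad\dots,\quad 2,\dots,d_c,
\]
and let $\kappa$ be the sum of the remaining ones ($\kappa=0$ for a quadric). Then $\Sigma(X)$ is log terminal if and only if $\kappa<n-1$, and it is log canonical if and only if $\kappa\leq n-1$.
\end{theorem}

For a hypersurface of degree $d$ the two conditions read $\binom{d-1}{2}<n$ and $\binom{d-1}{2}\leq n$. We also show, using weak del Pezzo surfaces, that the condition in Theorem \ref{main}(2) can be tested neither on the general fiber of $q$ nor on all fibers separately.

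For the variety $\sigma_k(X)$ of $k$-secant $(k-1)$-planes we do not have a full criterion, but we find an obstruction that applies to every surface. Recall from \cite[Theorem A]{CLPS} that for surfaces $\sigma_k(X)$ is normal and Du Bois when the embedding is sufficiently positive.

\begin{theorem}\label{main-higher}
Let $X$ be a smooth projective surface and let $k\geq 9$. Embed $X$ by a line bundle $L$ that separates schemes of length $2k$ and satisfies $(L+34K_X)\cdot L>0$. Then the normalization of $\sigma_k(X)$ is not log canonical.
\end{theorem}

Our starting point for Theorem \ref{main} is that $\Phi$ is the exceptional divisor of the standard resolution $P\to\Sigma(X)$. The difficulty is that an lc boundary on $\Sigma(X)$ usually pulls back with coefficient less than one along $\Phi$, so adjunction gives no control on its restriction to $\Phi$. On a cone one can get around this by using the grading. We prove that $\Sigma(X)$ is formally a cone along $X$ in all the relevant cases.

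As in the work of Grauert \cite{Gra}, the obstructions to a cone structure lie in certain groups $H^1$ on $\Phi$. We do not show that these groups vanish. Instead, we observe that there is an evident cone structure away from the exceptional divisor $E$ of $\Phi\to X\times X$, and we show that no cohomology class is lost by removing $E$. This only requires separation of jets, for which the bound $m\geq 2n+2$ is enough. Linear programming duality then transfers the singularities of the cone to $\Phi$.

\section{Preliminaries}\label{section-preliminaries}

Except in Section \ref{section-higher}, we keep the assumptions of Theorem \ref{main} and write $\Sigma:=\Sigma(X)$.

\subsection{Secant varieties}\label{subsection-secant}
The following facts may be found in \cite{Ver,Ull}, \cite[Section 3]{CLPS} and \cite[Section 2]{CP}. Let $L^{[2]}$ be the tautological bundle on the Hilbert scheme $X^{[2]}$, and set $P:=\PP(L^{[2]})$. The variety $\Sigma$ is normal of dimension $2n+1$, and the natural morphism
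\[
t:P\lra\Sigma
\]
is an isomorphism over $\Sigma\setminus X$. The reduced preimage of $X$ is a smooth divisor, which is identified with $\Phi$ in such a way that $t|_\Phi=q$. Let $\mu:\Phi\to X\times X$ be the blow up map, $E$ its exceptional divisor, and $p:=\pr_2\circ\mu$. Set $\cI:=\cO_P(-\Phi)$. Then
\[
N:=\cI/\cI^2\cong q^*L^{-1}\otimes p^*L(-2E).
\]
Since $\omega_X\otimes A^{n+1}\otimes B$ is globally generated, so is $L\otimes A^{-3}$. Hence $N$ is very ample over $X$.

For an open set $U\subseteq X$ we write $\Phi_U:=q^{-1}(U)$ and $\Phi_U^\circ:=\Phi_U\setminus E$. We call a nonempty $U$ \emph{small} if it is affine and both $L|_U$ and $T_U$ are trivial.

A \emph{linearization} of $P$ along an open set $W\subseteq\Phi$ is an isomorphism between the formal completion of $P$ along $W$ and that of the normal bundle
\[
Y_W:=\operatorname{Spec}_W\bigoplus_{j\geq 0}N^j
\]
along its zero section, inducing the identity on $W$ and on $N$. There is always a linearization along $\Phi\setminus E$. Indeed $\Phi\setminus E\to X^{[2]}$ is \'etale, the base change of $P$ is $\PP(q^*L\oplus p^*L)$, and the section defined by the first summand maps isomorphically onto $\Phi\setminus E$. The complement of the other section is the total space of a line bundle.

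\subsection{Boundaries and ideals}
By a valuation on a smooth variety $Y$ we mean a positive rational multiple of a divisorial valuation, and we denote by $a_Y(v)$ its log discrepancy. Let $W\subseteq Y$ be a smooth divisor and let $\fb$ be a fractional ideal. We say that $(Y,W,\fb^{1/k})$ is lc if $\fb\neq 0$ and
\[
a_Y(v)\geq v(W)+\tfrac1k v(\fb)
\]
for all $v$, and that it is klt if all these inequalities are strict. We omit $W$ when it is empty. Both conditions can be checked on a log resolution, and they are local in the analytic topology.

A local section of $\cO_\Sigma(-kK_\Sigma)$ gives a rational section of $\omega_P(\Phi)^{-k}$ with poles only along $\Phi$. These sections generate a sheaf $\fb_k\cdot\omega_P(\Phi)^{-k}$, where $\fb_k$ is a fractional ideal that is trivial away from $\Phi$. On $\Phi$, let $\fa_{k,j}$ be the relative base ideal over $X$ of $\omega_\Phi^{-k}\otimes N^j$, for $k\geq1$ and $j\in\mathbb{Z}$. We have
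\begin{equation}\label{family}
\fa_{k,j}\,\fa_{k',j'}\subseteq\fa_{k+k',j+j'},\qquad \fa_{k,j}\subseteq\fa_{k,j+1},\qquad
\fa_{k,j}=\begin{cases}0&\text{for }j\ll0,\\ \cO&\text{for }j\gg0.\end{cases}
\end{equation}
The next lemma is standard; compare \cite[Section 7]{dFH}.

\begin{lemma}\label{ideals}
Let $V\subseteq\Sigma$ and $U\subseteq X$ be open sets.
\begin{enumerate}
\item $V$ is log canonical (resp.\ log terminal) if and only if $(P,\Phi,\fb_k^{1/k})$ is lc (resp.\ klt) over $V$ for some $k$.
\item $\Phi$ is of Calabi--Yau type over $U$ if and only if $(\Phi_U,\fa_{k,0}^{1/k})$ is lc for some $k$.
\item $\Phi$ is of Fano type over $U$ if and only if $(\Phi_U,\fa_{k,-1}^{1/k})$ is klt for some $k$.
\end{enumerate}
In particular, these properties are local on $V$ and on $U$.
\end{lemma}
\begin{proof}
Each condition on ideals persists when $k$ is replaced by a multiple. This gives the last sentence, and allows us to assume $k\geq2$.

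If $s$ is a local section of $\cO_\Sigma(-kK_\Sigma)$, then the log discrepancy of $v$ with respect to the boundary $\frac1k\operatorname{div}(s)$ is $a_P(v)-v(\Phi)-\frac1kv(s)$, where $s$ is viewed as a rational section of $\omega_P(\Phi)^{-k}$. Any boundary $\Delta$ with $k(K_V+\Delta)$ Cartier is locally of this form, and $v(s)\geq v(\fb_k)$. This proves one direction of (1). For the other, twist $\cO_V(-kK_V)$ by a line bundle so that it becomes globally generated, and take a general section $s$. On a log resolution of $\Phi$ and $\fb_k$, the moving part of $\frac1k\operatorname{div}(s)$ is smooth, is transverse to the other divisors and has coefficient $1/k<1$. Hence $\frac1k\operatorname{div}(s)$ is the required boundary.

The same argument gives (2) and (3). For (3), note that a general section yields a boundary $\Gamma$ with $-(K_\Phi+\Gamma)\sim_{\QQ,U}\frac1kN$. Conversely, if $-(K_\Phi+\Gamma)$ is ample over $U$, then $-k(K_\Phi+\Gamma)-N$ is generated over $U$ for $k$ large and divisible, so that $\cO(-k\Gamma)\subseteq\fa_{k,-1}$.
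\end{proof}

\section{Linearization}\label{section-linearization}

The goal of this section is Theorem \ref{linearization}, which provides a linearization across $E$. Set $\cD:=T_P(-\log\Phi)$ and $\cA:=\cD|_\Phi$. The action of $\cD$ on $\cI/\cI^2$ identifies $\cA$ with the sheaf $\At(N)$ of differential operators of order at most one on $N$. Thus we have an exact sequence
\[
0\lra\cO_\Phi\lra\cA\lra T_\Phi\lra0.
\]
We first need a local vanishing. It is obtained by restricting to $E$ and descending on multiples of $E$, a device also used for syzygy bundles in \cite[Section 5]{Lac}.

\begin{lemma}\label{local-vanishing}
We have $R^1\mu_*(\cA\otimes N^j)=0$ for all $j\geq1$.
\end{lemma}
\begin{proof}
On a fiber $\PP^{n-1}$ of $E\to X$, the bundle $\cA$ has a filtration with quotients $\cO$, $T_{\PP^{n-1}}$, $\cO^{\oplus n}$ and $\cO(-1)$, while $N^j(-iE)$ restricts to $\cO(2j+i)$. Hence $R^1\mu_*(\cA\otimes N^j(-iE)|_E)=0$ for $i\geq0$, and the maps
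\[
R^1\mu_*(\cA\otimes N^j(-(i+1)E))\lra R^1\mu_*(\cA\otimes N^j(-iE))
\]
are surjective. These sheaves vanish for $i\gg0$, because $-E$ is $\mu$-ample.
\end{proof}

\begin{lemma}\label{injectivity}
Suppose that $A^n\otimes B$ is globally generated, and let $U\subseteq X$ be small. Then
\[
H^1(\Phi_U,\cA\otimes N^j)\lra H^1(\Phi_U^\circ,\cA\otimes N^j)
\]
is injective for all $j\geq1$.
\end{lemma}
\begin{proof}
The bundle $\Omega_X^{n-1}\otimes A^n$ is globally generated, being a quotient of $\Omega^{n-1}_{\PP}(n)$ for the embedding given by $A$. Since
\[
T_X\otimes L\cong(\Omega_X^{n-1}\otimes A^n)\otimes(A^n\otimes B)\otimes A^{m-2n}
\]
and $m-2n\geq2$, both $T_X\otimes L^j$ and $L^j$ are tensor products of $A^{2j}$ with a globally generated bundle. So they separate $2j$-jets at every point. By Kodaira vanishing $H^1(X,L^j)=0$, and $\At(L)$ is an extension of $T_X$ by $\cO_X$. It follows that
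\[
\cF_j:=(\cO_X^{\oplus n}\oplus\At(L))\otimes L^j
\]
separates $2j$-jets as well.

Set $\mathcal{G}_j:=\mu_*(\cA\otimes N^j)$ on $U\times X$, and let $\mathcal{J}$ be the ideal of the diagonal. As $U$ is small, $N\cong p^*L(-2E)$ on $\Phi_U$, and $\mathcal{G}_j$ agrees with $\pr_2^*\cF_j$ away from the diagonal. We claim that
\[
\mathcal{J}^{2j+1}\cdot\pr_2^*\cF_j\subseteq\mathcal{G}_j\subseteq\pr_2^*\cF_j.
\]
The second inclusion holds because the diagonal has codimension $n\geq2$. For the first, a section of $\mathcal{J}\cdot\At(\pr_2^*L)$ lifts to an operator on $p^*L$ whose symbol is tangent to $E$, and such an operator preserves $N$. Moreover, sections of $\mathcal{J}^{2j}\cdot\pr_2^*L^j$ lift to $N^j$.

Since $\cF_j$ separates $2j$-jets, the global sections of $\pr_2^*\cF_j$ surject onto those of its quotient by $\mathcal{J}^{2j+1}$. This quotient has affine support, so they also surject onto the sections of $\pr_2^*\cF_j/\mathcal{G}_j$. Together with Lemma \ref{local-vanishing}, this gives an injection
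\[
H^1(\Phi_U,\cA\otimes N^j)=H^1(U\times X,\mathcal{G}_j)\lra H^1(U\times X,\pr_2^*\cF_j).
\]
The last group injects into $H^1(\Phi_U^\circ,\pr_2^*\cF_j)$, because a vector bundle has no first local cohomology along a subset of codimension at least two.
\end{proof}

\begin{theorem}\label{linearization}
Suppose that $A^n\otimes B$ is globally generated. Then $P$ admits a linearization along $\Phi_U$ for every small $U\subseteq X$.
\end{theorem}
\begin{proof}
We lift $1\in H^0(\Phi_U,\cA)$ successively to $\cD/\cI^j\cD$. The obstruction to lifting a section through
\[
0\lra\cA\otimes N^j\lra\cD/\cI^{j+1}\cD\lra\cD/\cI^j\cD\lra0
\]
lies in $H^1(\Phi_U,\cA\otimes N^j)$. The completion of $\cD$ is the sheaf of continuous derivations of $\widehat{\cO}_P$ preserving $\cI$. Hence the linearization of Subsection \ref{subsection-secant} grades this sequence over $\Phi_U^\circ$, and splits it there as a sequence of sheaves of vector spaces. So the obstruction vanishes on $\Phi_U^\circ$, and therefore on $\Phi_U$ by Lemma \ref{injectivity}.

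In the limit we get a derivation $\theta$ of $\widehat{\cO}_P$ along $\Phi_U$ that acts on $\cI^j/\cI^{j+1}$ as multiplication by $j$. Thus $\cO_P/\cI^M$ is the direct sum of the eigensheaves of $\theta$ with eigenvalues $j=0,\dots,M-1$, and the $j$-th one maps isomorphically onto $N^j$. By the Leibniz rule this decomposition is a grading of algebras. Letting $M$ go to infinity, we obtain $\widehat{\cO}_P\cong\prod_{j\geq0}N^j$.
\end{proof}

The hypothesis on $B$ will be supplied by the following observation.

\begin{lemma}\label{generation}
Suppose that there is an lc pair $(X,\Gamma)$ with $K_X+\Gamma\sim_\QQ0$ and $\Gamma\neq0$. Then $A^n\otimes B$ is globally generated.
\end{lemma}
\begin{proof}
For $j\geq1$ and small rational $\eta>0$, the pair $(X,(1-\eta)\Gamma)$ is klt and $jA+B+\eta\Gamma$ is ample. Kawamata--Viehweg vanishing gives $H^i(X,A^j\otimes B)=0$ for $i,j\geq1$. Also $H^n(X,B)=0$ by duality, since $(K_X-B)\cdot A^{n-1}<0$. So $A^n\otimes B$ is $0$-regular with respect to $A$.
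\end{proof}

\section{Cones}\label{section-cones}

Fix a nonempty open set $W\subseteq\Phi$, and write $Y:=Y_W$. We identify $W$ with the zero section, and we denote by $y$ a local linear coordinate on the fibers. We first check that a linearization is enough to compare singularities.

\begin{lemma}\label{transfer}
Let $\fb$ and $\fc$ be fractional ideals on $P$ and $Y$, trivial away from $\Phi$ and $W$ respectively. Suppose that $\widehat{\fb}\subseteq\widehat{\fc}$ under a linearization along $W$. If $(P,\Phi,\fb^{1/k})$ is lc (resp.\ klt) near $W$, then so is $(Y,W,\fc^{1/k})$. If $\widehat{\fb}=\widehat{\fc}$, then the converse holds too.
\end{lemma}
\begin{proof}
After multiplication by the same power of the ideal of $W$, both $\fb$ and $\fc$ become ideals containing its $M$-th power, for some $M\geq2$. At a closed point $z\in W$, choose local coordinates $x_1,\dots,x_{2n},y$ on $Y$. Choose regular functions on $P$ near $z$ that agree modulo $\cI^M$ with their images under the linearization. These are local coordinates on $P$, and the last one defines $\Phi$. We obtain an isomorphism of analytic germs $(P,z)\cong(Y,z)$ that agrees with the linearization modulo $\cI^M$. It therefore carries $\Phi$ to $W$, and $\fb$ into (or onto) $\fc$.
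\end{proof}

Next, we relate $Y$ to $W$. For boundaries that are cones this is classical \cite[Section 3.1]{Kol13}. We need a version for ideals, which mix different degrees.

\begin{theorem}\label{cone}
Let $\fc_{k,j}\subseteq\cO_W$ be ideals satisfying \eqref{family}, and set $\fc_k:=\sum_j\fc_{k,j}\,y^j\cO_Y$. Then:
\begin{enumerate}
\item $(Y,W,\fc_k^{1/k})$ is lc for some $k$ if and only if $(W,\fc_{k,0}^{1/k})$ is lc for some $k$;
\item $(Y,W,\fc_k^{1/k})$ is klt for some $k$ if and only if $(W,\fc_{k,-1}^{1/k})$ is klt for some $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\fc_k\supseteq\fc_{k,j}y^j$. The base change to $Y$ of a log resolution of $\fc_{k,j}$ is a log resolution of $(Y,W,(\fc_{k,j}y^j)^{1/k})$, on which the zero section has coefficient $1+j/k$. Taking $j=0$ and $j=-1$ proves that the conditions on $W$ are sufficient.

Suppose now that $(Y,W,\fc_k^{1/k})$ is lc. Choose $j_1\geq0$ with $\fc_{k,j_1}=\cO_W$, and let $J$ be the finite set of those $j\leq j_1$ with $\fc_{k,j}\neq0$. Testing on $\operatorname{ord}_W$ gives $\min J\leq0$, so the rational polytope
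\[
\Pi:=\Big\{(c_j)\in\mathbb{R}_{\geq0}^J\ :\ \sum c_j=1,\ \sum jc_j\leq0\Big\}
\]
is not empty. Let $e$ be a common denominator of its vertices.

Let $v$ be a valuation on $W$. For rational $w\geq0$, the formula $v_w(\sum g_jy^j):=\min_j(v(g_j)+jw)$ defines a valuation on $Y$ with $v_w(W)=w$ and $a_Y(v_w)=a_W(v)+w$. Hence
\[
\min_{j\in J}\big(v(\fc_{k,j})+jw\big)=v_w(\fc_k)\leq k\,a_W(v).
\]
Linear programming duality gives
\[
\min_{c\in\Pi}\sum_jc_j\,v(\fc_{k,j})=\max_{w\geq0}\ \min_{j\in J}\big(v(\fc_{k,j})+jw\big),
\]
where the minimum is attained at a vertex $c$ and the maximum at a rational $w$. By \eqref{family} we have $\prod_j\fc_{k,j}^{ec_j}\subseteq\fc_{ek,0}$. Therefore
\[
v(\fc_{ek,0})\leq ek\,a_W(v).
\]
As $e$ does not depend on $v$, this proves (1).

In the klt case, the same argument shows that $(W,\fc_{ek,0}^{1/ek})$ is klt and that $\min J<0$, so $\fc_{k,-1}\neq0$. Set $k':=lek+k$. Then $\fc_{k',-1}\supseteq\fc_{ek,0}^{\,l}\,\fc_{k,-1}$. On a common log resolution of these two factors we see that $(W,\fc_{k',-1}^{1/k'})$ is klt for $l\gg0$.
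\end{proof}

\section{Singularities}\label{section-singularities}

We now prove Theorem \ref{main}. Fix an affine open set $V\subseteq\Sigma$ such that $U:=V\cap X$ is small, and set $R_k:=H^0(V,\cO_V(-kK_V))$.

For an open set $W\subseteq\Phi_U$, the form $dy/y$ identifies $\omega_{Y_W}(W)$ with the pullback of $\omega_W$. So if $P$ is linearized along $W$, every $s\in R_k$ has an expansion
\begin{equation}\label{expansion}
s=\sum_{j\gg-\infty}s_j,\qquad s_j\in H^0(W,\omega_\Phi^{-k}\otimes N^j).
\end{equation}

\begin{lemma}\label{hypothesis}
If $V$ is log canonical, or if $\Phi$ is of Calabi--Yau type over $U$, then $A^n\otimes B$ is globally generated.
\end{lemma}
\begin{proof}
We construct a pair as in Lemma \ref{generation}. If $\Phi$ is of Calabi--Yau type over $U$, restrict the boundary to a general fiber $X_x$ and push it forward to $X$. This gives an lc pair $(X,\Gamma)$ with $K_X+\Gamma\sim_\QQ0$ and $\operatorname{mult}_x\Gamma\geq n-1>0$.

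Suppose that $V$ is log canonical, and choose $k$ as in Lemma \ref{ideals}(1). We use the linearization along $W:=\Phi_U^\circ$. Since the diagonal has codimension at least two,
\[
H^0(W,\omega_\Phi^{-k}\otimes N^j)=\cO(U)\otimes H^0(X,\omega_X^{-k}\otimes L^j).
\]
Let $\fc_{k,j}$ be the pullback by $p$ of the base ideal of $\omega_X^{-k}\otimes L^j$. By \eqref{expansion} we have $\widehat{\fb}_k\subseteq\widehat{\fc}_k$. Lemma \ref{transfer} and Theorem \ref{cone} show that $(W,\fc_{k',0}^{1/k'})$ is lc for some $k'$. The map $p:W\to X$ is smooth and surjective, so a general member of $|-k'K_X|$ gives an lc pair $(X,\Gamma)$ with $K_X+\Gamma\sim_\QQ0$.

It remains to see that $\Gamma\neq0$. Some $s\in R_k$ has order $j\leq0$ along $\Phi$, and its leading term is a nonzero section of $\omega_\Phi^{-k}\otimes N^j$ on all of $\Phi_U$. Hence $\fa_{k,0}\neq0$. So $|-kK_X|$ has a member of multiplicity at least $k(n-1)$ at a general point, and $K_X$ is not numerically trivial.
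\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The variety $\Sigma$ is smooth away from $X$, and all conditions are local by Lemma \ref{ideals}. It is thus enough to prove that $V$ is log canonical (resp.\ log terminal) if and only if $\Phi$ is of Calabi--Yau (resp.\ Fano) type over $U$. Each of these four conditions implies the hypothesis of Lemma \ref{hypothesis}. By Theorem \ref{linearization}, we may therefore assume that $P$ is linearized along $W:=\Phi_U$.

Set $\fc_k:=\sum_j\fa_{k,j}y^j\cO_{Y_W}$. We claim that $\widehat{\fb}_k=\widehat{\fc}_k$. The inclusion $\widehat{\fb}_k\subseteq\widehat{\fc}_k$ follows from \eqref{expansion}. As $R_k$ is a finite $\cO(V)$-module, for $c\gg0$ we have
\[
R_k=H^0\big(t^{-1}(V),\omega_P(\Phi)^{-k}(c\Phi)\big).
\]
By the theorem on formal functions, the completion of $R_k$ along $U$ is
\[
\prod_{j\geq-c}H^0(\Phi_U,\omega_\Phi^{-k}\otimes N^j).
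\]
So every section of $\omega_\Phi^{-k}\otimes N^j$ agrees with an element of $R_k$ to arbitrarily high order along $\Phi_U$. Since $\fb_k$ contains a power of $\cI$, we get $\widehat{\fc}_k\subseteq\widehat{\fb}_k$, proving the claim.

By Lemma \ref{transfer}, the triple $(P,\Phi,\fb_k^{1/k})$ is lc (resp.\ klt) over $V$ exactly when $(Y_W,W,\fc_k^{1/k})$ is. The result now follows from Theorem \ref{cone} and Lemma \ref{ideals}.
\end{proof}

\section{Applications}\label{section-applications}

We will use the standard fact that $\Phi$ is of Fano type over $U$ as soon as there is a klt pair $(\Phi_U,\Gamma)$ with $-(K_\Phi+\Gamma)$ nef and big over $U$.

\subsection{Complete intersections}
Here we prove Theorem \ref{main-ci}, by means of the hypertangent divisors of Pukhlikov \cite{Puk}. Let $X\subseteq\PP^{n+c}$ be the complete intersection, and let $U$ be its intersection with a standard affine chart, where it has equations $f_1,\dots,f_c$. Write
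\[
f_l(x+y)=\sum_{j=0}^{d_l}f_{l,j}(x,y),
\]
with $f_{l,j}$ homogeneous of degree $j$ in $y$. Set $H:=p^*\cO_X(1)$ and $h:=H-E$. The class $h$ is generated over $X$, and it is big over $X$ because $h^n\cdot X_x=\deg X-1>0$.

For $x\in U$ and $1\leq i<d_l$, the polynomial $f_{l,1}+\dots+f_{l,i}$ vanishes on $X$ to order at least $i+1$ at $x$. It therefore defines a divisor $Z_{l,i}$ on $\Phi_U$ of class $iH-(i+1)E=ih-E$.

\begin{lemma}\label{snc}
For general $X$, the divisor $\sum Z_{l,i}$ has simple normal crossings on $\Phi_U$.
\end{lemma}
\begin{proof}
A point of the blow up of $\mathbb{A}^{n+c}\times\PP^{n+c}$ along the diagonal is given by $x$, a direction $y\neq0$, and a point $[\alpha:\alpha x+\beta y]$ of the corresponding line. The exceptional divisor is $\beta=0$. On the charts $\beta=1$ and $\alpha=1$ respectively, set
\[
z_{l,i}:=\sum_{j=1}^if_{l,j}\alpha^{i-j}\quad(1\leq i\leq d_l),\qquad\qquad
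z_{l,i}:=\sum_{j>i}f_{l,j}\beta^{j-i-1}\quad(0\leq i<d_l).
\]
Then $\Phi_U$ is defined by $f_{l,0}=z_{l,d_l}=0$ on the first chart and by $f_{l,0}=z_{l,0}=0$ on the second. The remaining $z_{l,i}$ define the $Z_{l,i}$. On each chart, the functions $f_{l,0}$ and $z_{l,i}$ are obtained from $f_{l,0},\dots,f_{l,d_l}$ by a unitriangular substitution. At any point they are thus independent linear forms in the coefficients of $f_1,\dots,f_c$. The lemma follows by generic smoothness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-ci}]
Set $s:=\sum(d_l-1)$. Rename the divisors $Z_{l,i}$ as $Z_1,\dots,Z_s$, in such a way that $Z_i\sim e_ih-E$ with $e_1\leq\dots\leq e_s$. Over $U$ we have $-K_\Phi\sim(n+1-s)H-(n-1)E$. If $s=1$ this class is ample and we are done, so assume $s\geq2$. Then $\kappa=\sum_{i\leq s-2}(e_i+1)$ and
\[
-K_\Phi\sim_UZ_1+\dots+Z_{s-2}+\gamma h,\qquad\text{where }\gamma:=n-1-\kappa.
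\]
If $\gamma=0$, the boundary $Z_1+\dots+Z_{s-2}$ shows that $\Phi$ is of Calabi--Yau type over $U$. If $\gamma>0$, take
\[
\Gamma:=(1-\eta)(Z_1+\dots+Z_{s-2})+(s-2)\eta Z_{s-1}
\]
with $\eta>0$ small and rational. The pair is klt and $-(K_\Phi+\Gamma)$ is a positive multiple of $h$, so $\Phi$ is of Fano type over $U$. Since finitely many charts cover $X$, the inequalities are sufficient by Theorem \ref{main}.

Conversely, suppose that $\Sigma$ is log canonical (resp.\ log terminal). We may assume $s\geq3$. By Theorem \ref{main}, on a general fiber there is an lc pair $(X_x,\Gamma)$ with
\[
\Gamma\sim_\QQ-K_{X_x}-\epsilon H,
\]
where $\epsilon=0$ (resp.\ $\epsilon>0$). The image of $\Gamma$ in $X$ has multiplicity at least $n-1$ at $x$, so its degree is positive, and $s\leq n$. From now on we work on $X_x$, where $\sum Z_i$ still has simple normal crossings.

Let $W:=Z_1\cap\dots\cap Z_{s-2}$. For each $l$, the divisors $Z_{l,i}$ involved are those with $i\leq r_l$, for some $r_l<d_l$. In $\operatorname{Bl}_x\PP^{n+c}$ the equations of $W$ are
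\[
f_{l,1}=\dots=f_{l,r_l}=0,\qquad\sum_{j>r_l}f_{l,j}\alpha^{d_l-j}\beta^{j-r_l-1}=0.
\]
Those not involving $\alpha,\beta$ define a $\PP^1$-bundle over a general complete intersection of dimension at least two. The others are sections of the ample classes $d_lH-(r_l+1)E$ with $r_l\leq d_l-2$. Hence $W$ is smooth and connected, of dimension $n-s+2\geq2$.

Set $e:=e_{s-1}$ and $\lambda(aH-bE):=eb-(e+1)a$. We claim that $\lambda(G)\leq0$ whenever $G=aH-bE$ is effective on $W$. Indeed $Z_s\sim Z_{s-1}+(e_s-e)h$, so the linear system of $Z_s$ on $W$ has no fixed component. Since $h$ is nef, we get
\[
0\leq G\cdot Z_s\cdot h^{n-s}\cdot W=a\deg X\prod_{i\neq s-1}e_i-b\prod_{i\neq s-1}(e_i+1)=\Big(\frac ae-\frac b{e+1}\Big)\prod_ld_l!,
\]
which is the claim. Note that $\lambda(Z_i)=e-e_i$, $\lambda(h)=-1$ and $\lambda(H)=-(e+1)$.

For rational $\delta>0$, let $v$ be the monomial valuation along $W$ that gives $Z_i$ the weight $w_i:=e-e_i+\delta$, for $i\leq s-2$. The graded pieces of the associated filtration of $\cO_{X_x}$ are direct sums of line bundles $\cO_W(-\sum c_iZ_i)$. For $k$ divisible, the leading term of an equation of $k\Gamma$ therefore gives integers $c_i\geq0$ such that $\sum c_iw_i=kv(\Gamma)$ and the class $k\Gamma-\sum c_iZ_i$ is effective on $W$. By the claim, $k\lambda(\Gamma)\leq\sum c_i(e-e_i)\leq kv(\Gamma)$. Since the pair is lc, we obtain
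\[
\sum_{i\leq s-2}(e-e_i)-\gamma+(e+1)\epsilon=\lambda(\Gamma)\leq v(\Gamma)\leq\sum_{i\leq s-2}w_i.
\]
Letting $\delta$ go to zero gives $\gamma\geq(e+1)\epsilon$, as required.
\end{proof}

\subsection{Del Pezzo surfaces}
If $X$ is a del Pezzo surface of degree at least two, then $-K_X$ is ample and globally generated. So $-K_{X_x}$ is nef and big for every $x$, and $\Sigma$ is log terminal. In degree one the answer is more delicate.

\begin{corollary}\label{del-pezzo}
Let $X$ be a smooth surface with $-K_X$ nef and $K_X^2=1$. Then $\Sigma$ is not log terminal. It is log canonical if and only if $\lct(X,C)\geq1/2$ for every $C\in|-K_X|$.
\end{corollary}
\begin{proof}
The system $|-K_X|$ is a pencil with a single base point $o$, and its general member is a smooth elliptic curve \cite{Dem}. A basis $s_0,s_1$ gives local coordinates at $o$. Let $D\subseteq X\times X$ be defined by $s_0(x)s_1(x')=s_1(x)s_0(x')$, and set $D':=\mu^*D-E$. Then $D'$ is effective, all its components dominate $X$ under $q$, and
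\[
K_\Phi+D'=\mu^*(K_{X\times X}+D)\sim0.
\]
For very general $x$, the strict transform $C$ of the member through $x$ has non-torsion normal bundle $\cO_C(o-x)$. Hence $h^0(X_x,-kK_{X_x})=1$ for all $k$. It follows that $\fa_{k,0}=\cO(-kD')$ and $\fa_{k,-1}=0$. So $\Sigma$ is not log terminal, and it is log canonical exactly when $(X\times X,D)$ is lc.

At a point $(x,x')$ with $x=o$ or $x'=o$, the divisor $D$ is smooth or has an ordinary double point. At any other point of $D$, both $x$ and $x'$ lie on a unique member $C$, and $D$ has a local equation $\phi(x)-\phi(x')$, where $\phi$ defines $C$. By \cite[Proposition 8.21]{Kol97}, its log canonical threshold is $\min\{1,\lct_x(X,C)+\lct_{x'}(X,C)\}$. The result follows.
\end{proof}

For example, let $X$ be a del Pezzo surface of degree one with a cuspidal anticanonical curve $C$. Then $\Sigma$ is log canonical. However, for general $x\in C$ the fiber $X_x$ is not of Calabi--Yau type, as its only effective anticanonical $\QQ$-divisor is the strict transform of $C$. In the opposite direction, let $X$ be the minimal resolution of a del Pezzo surface of degree one with an $E_8$ singularity. The general $X_x$ is of Calabi--Yau type, but $\Sigma$ is not log canonical, because one anticanonical curve has a component of multiplicity six.

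\section{Higher secant varieties}\label{section-higher}

In this last section $X$, $L$ and $k$ are as in Theorem \ref{main-higher}. Set $P:=\PP(L^{[k]})$, with structure map $\pi:P\to X^{[k]}$. This is a smooth variety, and it has a natural morphism $t$ onto the normalization $V$ of $\sigma_k(X)$.

A point of $P$ is a scheme $\xi$ together with a nonzero functional $w$ on $H^0(L|_\xi)$, up to scalars. Let $Z$ be the divisor defined by the determinant of the pairing $(f,g)\mapsto w(fg)$ between $H^0(\cO_\xi)$ and $H^0(L|_\xi)$; compare \cite[Section 3]{CLPS}. Then
\[
\cO_P(Z)\cong\cO_P(k)\otimes\pi^*\big(\det\cO_X^{[k]}\otimes\det L^{[k]}\big)^{-1}.
\]
If $\xi=\{x_1,\dots,x_k\}$ is reduced and $w=\sum\tau_i\operatorname{ev}_{x_i}$, the equation of $Z$ is $\tau_1\cdots\tau_k$. Moreover, $Z$ contains no fiber over a curvilinear scheme, as such schemes are Gorenstein. Hence $Z$ is a prime divisor. Since $L$ separates schemes of length $2k$, the spans of $\xi$ and $\xi'$ meet in the span of $\xi\cap\xi'$. So $t$ is injective away from $Z$. In particular it is birational, and it contracts no divisor other than $Z$.

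\begin{lemma}\label{threshold}
We have $\lct(P,Z)\leq33/34$.
\end{lemma}
\begin{proof}
Trivializing $L$ locally and setting $\tau_k=1$, the points $x_i$ and the scalars $\tau_i$ define a generically finite rational map from $T:=X^k\times\mathbb{G}_m^{k-1}$ to $P$. Let $v$ be the order of vanishing along $x_1=\dots=x_k$, so that $a_T(v)=2k-2$. Choose local functions $f_1=1,f_2,\dots,f_k$ on $X$ that give a frame of $L^{[k]}$ at the center of $v$ on $X^{[k]}$, and set $D:=\det(f_i(x_j))$. Since $D$ is alternating, $v(D)$ is at least the sum of the degrees of $k$ distinct monomials in two variables. Hence $v(D)\geq3k-10$.

The homogeneous coordinates on the fibers of $\pi$ are $w_i=\sum_j\tau_jf_i(x_j)$, and we have $v(w_1)=0\leq v(w_i)$. On the chart $w_1\neq0$, the equation of $Z$ is $D^2\prod\tau_j/w_1^k$, so $v(Z)=2v(D)$. The Jacobian of the $w_i/w_1$ with respect to the $\tau_j$ is $\pm D/w_1^k$. The base gives no further contribution, because $X^{[k]}\to\operatorname{Sym}^kX$ is crepant and $X^k\to\operatorname{Sym}^kX$ is \'etale in codimension one. So the restriction of $v$ to $P$ has log discrepancy $2k-2+v(D)$. As $k\geq9$, we get
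\[
\lct(P,Z)\leq\frac12+\frac{k-1}{3k-10}\leq\frac12+\frac8{17}=\frac{33}{34}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-higher}]
Suppose that $(V,\Delta)$ is lc, and write
\[
t^*(K_V+\Delta)=K_P+(1-\epsilon)Z+\Delta',
\]
where $\Delta'$ is effective and does not contain $Z$. By Lemma \ref{threshold} we have $\epsilon\geq1/34$. Fix general points $x_1,\dots,x_{k-1}$ and a general point $w$ in their span, and let $x_k$ move along a general member of $|L|$. This traces a curve $C\subseteq Z$ contracted by $t$. Such curves sweep out a dense subset of $Z$, so $\Delta'\cdot C\geq0$. We have $Z\cdot C=-L^2$ and $K_P\cdot C=(K_X+L)\cdot L$. Therefore
\[
0=t^*(K_V+\Delta)\cdot C\geq(K_X+\epsilon L)\cdot L\geq\tfrac1{34}(L+34K_X)\cdot L>0,
\]
a contradiction.
\end{proof}

\end{document}
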